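# Coupling and Delay from One Non-stationary Record – The Exact Limits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two noisy phase oscillators whose frequencies and noise levels may vary arbitrarily in time and which may share a hidden driver. Their frequency deviations are restricted only by root-mean-square bounds $M_1,M_2$. We replace the peak of the synchronization decay plot by a Hilbert transform, in the lag variable, of the correlation between phase increments. The resulting test has a guaranteed false alarm probability at every record length $T$. It detects a coupling whose strength is $\lambda$ times $2\pi M_1M_2/\log T$ whenever $\lambda>1$, and no method can guarantee this for $\lambda<1$. Above this threshold the method finds the delay with error $T^{-1+\pi/(4\lambda)+o(1)}$, and this exponent is also optimal. For a coupling of fixed strength the delay error is of order at most $(\log T)^3/T$.

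## Introduction

Two signals that oscillate together may be coupled, or they may follow the same external influence. Gozolchiani et al. [1] proposed to detect weak synchronization between non-stationary signals with asymmetric cycles by plotting a synchronization index against a time shift. A peak with falling tails indicates interdependence, and its position is read as the delay. They applied this to parkinsonian tremor. Their significance criterion has no error bound, and it does not separate coupling from common driving.

Later work treats these difficulties separately. Asymmetry can be removed by transforming the measured phase [2]. Couplings and delays can be fitted in phase models [3], also with time-varying parameters [4], and analytic significance levels exist for phase coherence and for correlations of phase increments [5]. Time-shift tests have a rigorous level when one signal is stationary [6], and Yao and Zhou made them consistent for stationary ergodic pairs with no shared eigenfrequency [7]. Zhang allows time-varying covariances, assuming zero means and short-range dependence [8]. The tests in [6–8] concern independence, so a common driver counts as a detection. Pennig et al. allow hidden drivers in a stationary system, given an observed instrument [9].

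Two earlier ideas are close to ours. White noise leaves a discontinuity in a derivative of the correlation function at the coupling delay, and this has been used to reconstruct networks [10]. In spatial statistics, an effect can be separated from a hidden confounder by using high frequencies, under assumptions on their relative smoothness or spectra [11]. Neither idea by itself gives an error bound for drifts with no smoothness and no stationarity.

Here we assume only that the drifts have bounded mean power. We give a test and a delay estimator for this class and prove that the detection constant and the delay exponent cannot be improved. To our knowledge, no such guarantee or limit was known. The work is theoretical, and no data are analyzed.

## Effects of Drift and Hidden Driving

Let $X$ and $Y$ be the measured, unwrapped phases, observed continuously on $[0,T]$:

$$
\begin{aligned}
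dX_t&=[\omega_1+A_t+q(t,X_t,Y_{t-\tau})]\,dt+\sigma_1(t)\,dW_1(t),\\
dY_t&=[\omega_2+B_t]\,dt+\sigma_2(t)\,dW_2(t).
\end{aligned}\tag{1}
$$

The nominal frequencies $\omega_j$ are known; any error in them is part of $A$ and $B$. The delay is unknown but lies in a known interval of positive numbers. Choosing the time unit suitably, we write $\tau\in[1,R-1]$ with $R>2$. We assume the following.

* **Noise.** $(W_1,W_2)$ is a planar Brownian motion of a filtration $(\mathcal F_t)$. An unobserved $\mathcal F_0$-measurable *environment* $Z$ contains the initial data and the entire time course of all external influences.
* **Response.** $A_t$ and $\sigma_1(t)$ are functionals of $t$, $Z$ and the past of $X$. With $Y$ as an input, the first equation has a pathwise unique strong solution, both with and without $q$.
* **Driver.** $B$ and $\sigma_2$ are any adapted processes. In particular, $B$ may contain a reverse coupling from $X$.
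* **Size.** Almost surely $\int_0^TA^2dt\le M_1^2T$, $\int_0^TB^2dt\le M_2^2T$, and $0<\sigma_-\le\sigma_j(t)\le\sigma_+$. We put $M=M_1M_2>0$.
* **Coupling.** The unknown function $q$ may depend on $Z$. It is bounded by some $\varepsilon\le1$, as are $\partial_tq$ and its derivatives in $x,y$ up to second order, all of them continuous.

The system is *uncoupled* if $q=0$. This class includes asymmetric cycles. Indeed, replace either phase by a smooth, time-dependent, increasing distortion of it, with bounded derivatives and slope bounded away from zero. By Itô's formula the result again has the form (1), with other constants.

Even without drift, the peak of a decay plot does not mark the delay. Such biases are known for correlation functions [12]. To see this one, take $\omega_j=A=B=0$, $\sigma_j=\sigma$, $D=\sigma^2/2$ and $q=\varepsilon\sin(y-x)$. The stationary density of $\psi_t=Y_{t-\tau}-X_t$ is proportional to $e^{\varepsilon\cos\psi/2D}$. Let $r(u)=E\,e^{i(Y_{t-\tau}-X_{t+u})}$ be the phase coherence at shift $\tau+u$. It is real by symmetry. For $u\le0$ we have $r(u)=r(0)e^{Du}$, and for $u\ge0$ Itô's formula gives

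$$
r'(u)=-Dr(u)+\tfrac\varepsilon2e^{-Du}-\tfrac\varepsilon2E\,e^{i(Y_{t+u-\tau}+Y_{t-\tau}-2X_{t+u})}.
$$

Stationarity gives $\varepsilon E\sin^2\psi=2Dr(0)$, so $r'(0\pm)=Dr(0)>0$. The curve is therefore still rising at the true delay, for every $\varepsilon>0$. The last expectation is $O(\varepsilon)$ on bounded intervals of $u$, whence $r(u)=\frac\varepsilon2(u+\frac1{2D})e^{-Du}+O(\varepsilon^2)$. The leading term peaks at $u=1/(2D)$, half a coherence time too late.

What marks the delay is the arrival of the driver's own noise. A kick $dW_2$ changes the velocity of $X$ abruptly, exactly $\tau$ later. To measure this, fix $2\pi$-periodic weights $f\in C^2$ and $g\in C^0$ with $\max|f|=\max|g|=1$. We define the *strength* of the coupling as

$$
\kappa=\frac1T\int_R^{T-R}f(X_{s+\tau})\,g(Y_s)\,\partial_yq(s+\tau,X_{s+\tau},Y_s)\,\sigma_2(s)^2\,ds .
$$

Informally, the weighted correlation of the increments jumps by $\kappa$ at lag $\tau$. A jump has a spectrum of size $\kappa/|\nu|$, which is not integrable. The cross-spectrum of the drifts has integral at most $M$, however irregular they are. The method exploits this difference.

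## The method

Fix a level $\alpha$ and a bandwidth $\Lambda\ge1$. Let $w(u)=(1-|u|)_+$. Take a centre $c\in[1,R-1]$ and a multiplier $m$ that vanishes outside $1\le|\nu|\le\Lambda$ and satisfies $|m|\le1$ and $m(-\nu)=\overline{m(\nu)}$. They define a *kernel*

$$
K(u)=w(u-c)\,\frac1{2\pi}\int m(\nu)e^{i\nu(u-c)}d\nu .
$$

It is real, Lipschitz and supported in $[0,R]$. The Fourier transform of $w$ is nonnegative, with integral $2\pi$. Hence $\hat K$ is integrable, and

$$
|\hat K|\le1,\qquad \|K\|^2\le\Lambda/\pi .\tag{2}
$$

Here $\|\cdot\|$ is the $L^2$ norm in time; $\|\cdot\|_p$ will be the $L^p$ norm in probability. The algorithm is as follows.

1. Form $dU=f(X)(dX-\omega_1dt)$ and $dV=g(Y)(dY-\omega_2dt)$ in the Itô sense. For a kernel $K$, put
$$S(K)=\frac1T\int_R^T\Big[\int_R^{T-R}K(t-s)\,dV_s\Big]dU_t .$$
2. Choose a grid in $[1,R-1]$ with at most $R\Lambda$ points, coming within $1/\Lambda$ of every delay. For each grid point $a$, let $K_a$ have centre $a$ and the Hilbert multiplier $m=-i\,\mathrm{sgn}\,\nu$.
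3. With $p=\max\{2,\log(R\Lambda/\alpha)\}$, report a coupling if
$$\max_a|S(K_a)|>M+\eta,\qquad \eta=\frac e{\sqrt T}\Big[4p\sigma_+^2\sqrt{\Lambda/\pi}+2\sigma_+\sqrt p\,(M_1+M_2)\Big].$$
4. Let $\hat a$ be the maximizer, and keep the grid points within $1/\log T$ of it. For two such points $a<b$, let $K_{ab}$ have centre $(a+b)/2$ and multiplier $m=\mathrm{sgn}\sin(|\nu|(b-a)/2)$. Say that $a$ beats $b$ if $S(K_{\hat a})S(K_{ab})>0$, and otherwise that $b$ beats $a$.
5. The radius of a point is its largest distance to a point that beats it, or zero if there is none. Let $\hat\tau$ be a point of least radius.

Step 5 is Birgé's way of building an estimator from tests [13].

**Theorem 1.** *For every $T>2R$ and $\Lambda\ge1$, and every uncoupled system, step 3 reports a coupling with probability at most $\alpha$.*

In asymptotic statements the system may change with $T$, while $\omega_j,M_j,\sigma_\pm,R,f,g,\alpha$ stay fixed. We take $\Lambda=T/(\log T)^3$, so that $\eta\to0$, and write

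$$
\kappa_T=\frac{2\pi M_1M_2}{\log T}.
$$

**Theorem 2.** *(i) Let $\varepsilon\to0$, $\lambda>1$ and $\xi>\pi/(4\lambda)$. Outside an event of vanishing probability, $|\kappa|\ge\lambda\kappa_T$ implies that a coupling is reported and that $|\hat\tau-\tau|\le T^{-1+\xi}$.*

*(ii) Fix $\kappa_0>0$. Outside an event of vanishing probability, $|\kappa|\ge\kappa_0$ implies that a coupling is reported. On $\{|\kappa|\ge\kappa_0\}$ we have $\hat\tau-\tau=O_P((\log T)^3/T)$.*

The proofs use the following inequality for continuous local martingales starting at zero [14]:

$$
\|N_T\|_p\le2\sqrt p\,\big\|\langle N\rangle_T^{1/2}\big\|_p,\qquad p\ge2.\tag{3}
$$

**Proof of Theorem 1.** Put $\tilde A=f(X)A$, $F_t=f(X_t)q(t,X_t,Y_{t-\tau})$ and $dN_1=f(X)\sigma_1dW_1$ on $[R,T]$. Put $\tilde B=g(Y)B$ and $dN_2=g(Y)\sigma_2dW_2$ on $[R,T-R]$. Each is zero outside its interval. Then $TS(K)=S_0+\dots+S_5$, where

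$$
\begin{aligned}
S_0&=\textstyle\int\tilde A\,(K*\tilde B)\,dt,&S_1&=\textstyle\int(K*\tilde B)\,dN_1,&S_2&=\textstyle\int(K*dN_2)\,dN_1,\\
S_3&=\textstyle\int\tilde A\,(K*dN_2)\,dt,&S_4&=\textstyle\int F\,(K*\tilde B)\,dt,&S_5&=\textstyle\int F\,(K*dN_2)\,dt.
\end{aligned}
$$

By (2) and Plancherel's theorem, $|S_0|\le MT$ on every path. Since $K$ vanishes at negative lags, $S_1$ and $S_2$ are Itô integrals. Applying (3) once to $S_1$, and twice to $S_2$ with Minkowski's inequality, gives

$$
\|S_1\|_p\le2\sigma_+M_2\sqrt{pT},\qquad\|S_2\|_p\le4p\sigma_+^2\sqrt{T\Lambda/\pi}.\tag{4}
$$

These bounds hold with or without coupling.

Now let $q=0$, so that $S_4=S_5=0$. Write $S_3=\int(\check K*\tilde A)\,dN_2$, where $\check K(u)=K(-u)$. The integrand is a function of $(Z,W_1)$, and $W_2$ remains Brownian when the whole path of $W_1$ is added to $\mathcal F_0$. Thus $S_3$ is the terminal value of a martingale with quadratic variation at most $\sigma_+^2M_1^2T$, and $\|S_3\|_p\le2\sigma_+M_1\sqrt{pT}$.

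Altogether $\|S(K)-S_0/T\|_p\le\eta/e$. By Markov's inequality, each grid point exceeds the threshold with probability at most $e^{-p}\le\alpha/(R\Lambda)$. A union bound finishes the proof. ∎

For Theorem 2 we need the response of $S$ to a coupling. Define $H_K(u)=\int_0^\infty e^{-v}K(u+v)\,dv$.

**Lemma 1.** *Uniformly over any deterministic family of at most $(R\Lambda)^2$ kernels,*

$$
S(K)=\kappa H_K(\tau)+S_0/T+O_P\big(\varepsilon+(\log T)^{-1/2}\big).
$$

*Proof.* Take $p$ to be a large multiple of $\log T$. Markov's inequality and a union bound then turn an $L^p$ bound into a bound of the same order for the whole family. By (4), $(S_1+S_2)/T=O_P((\log T)^{-1/2})$ uniformly. Also $|S_4|\le\varepsilon M_2T$.

*The term $S_3$.* By Girsanov's theorem there is an equivalent measure $\tilde P$ under which $\tilde W_1=W_1+\int(q/\sigma_1)dt$ and $W_2$ form a planar Brownian motion. It satisfies $\tilde E(dP/d\tilde P)^2\le e^{\varepsilon^2T/\sigma_-^2}$. Under $\tilde P$, the phase $X$ solves the uncoupled equation, so it is a function of $(Z,\tilde W_1)$. The martingale argument above gives

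$$
\tilde P(|S_3|>x)\le2e^{-x^2/(2\sigma_+^2M_1^2T)}.
$$

By Cauchy–Schwarz, for $y>0$,

$$
P\Big(|S_3|>2\sigma_+M_1\sqrt T\,(\varepsilon\sqrt T/\sigma_-+y)\Big)\le\sqrt2\,e^{-y^2}.
$$

Taking $y$ of order $\sqrt{\log T}$ shows that $S_3/T$ fits in the stated error.

*The term $S_5$.* Use the filtration $\mathcal G_t=\mathcal F_{t-\tau}\vee\sigma(W_1(u):u\le t)$, for $t\ge R$. In it, $W_1(t)$ and $W_2(t-\tau)$ are independent Brownian motions, and $X_t$ and $Y_{t-\tau}$ are adapted. Itô's formula gives

$$
dF+F\,dt=\beta_t\,dt+d\Gamma_t,\qquad\|\beta\|\le C\varepsilon\sqrt T,\qquad d\langle\Gamma\rangle\le C\varepsilon^2dt,
$$

where $\Gamma$ is a $\mathcal G$-martingale. Its coefficient of $dW_2(t-\tau)$ is $f(X_t)\,\partial_yq\,\sigma_2(t-\tau)$. Hence $N^\tau_t=N_2(t-\tau)$ satisfies $\langle\Gamma,N^\tau\rangle_T=T\kappa$.

Write $H=H_K$ and $J=H*dN_2$. We have $K=H-H'$ and $\|H\|\le1$. Also $H=0$ on $[R,\infty)$, so $J(T)=0$. Pathwise integration by parts gives

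$$
S_5=\int_R^TF(J-J')\,dt=F_RJ(R)+\int_R^TJ\beta\,dt+\int_R^TJ\,d\Gamma .
$$

The first term has $L^p$ norm $O(\varepsilon\sqrt p)$. For the second, note that $J=K*J_0$ with $J_0(t)=\int_{s>t}e^{t-s}dN_2(s)$. Therefore $\|J\|\le\|J_0\|$ for all kernels at once, and $E\|J_0\|^2\le\sigma_+^2T/2$. The second term is thus $O_P(\varepsilon T)$ uniformly.

For the third term, insert the Fourier representation of $H$ and apply Itô's product formula to each exponential. The stochastic Fubini theorem applies because $(1+|\nu|)\hat H$ is integrable. We obtain

$$
\int J\,d\Gamma=H(\tau)\,T\kappa+\iint_{s<t}H(t-s+\tau)\,dN^\tau_s\,d\Gamma_t+\iint_{t<s}H(t-s+\tau)\,d\Gamma_t\,dN^\tau_s .
$$

By (3), both iterated Itô integrals have $L^p$ norm $O(\varepsilon p\sqrt T)$. ∎

**Lemma 2.** *Uniformly in the delays,*

$$
H_{K_a}(\tau)=\tfrac1\pi\log_+\min\{\Lambda,1/|\tau-a|\}+O(1).
$$

*If $\delta=b-a$ lies in $[1/\Lambda,\,2/\log T]$, then*

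$$
H_{K_{ab}}(\tau)=\pm\tfrac2{\pi^2}\log(\Lambda\delta)+O(1),
$$

*with the upper sign when $|\tau-a|\le1/\Lambda$ and the lower sign when $|\tau-b|\le1/\Lambda$.*

*Proof.* Put $d=\tau-c$. The function $(w(u)-w(d))e^{-(u-d)}1_{u>d}$ is continuous, and it and its derivative have bounded $L^2$ norms. Its Fourier transform therefore has bounded $L^1$ norm. So we may replace $w(u)$ by $w(d)$ at a cost $O(1)$:

$$
H_K(\tau)=\frac{w(d)}{2\pi}\int\frac{m(\nu)e^{i\nu d}}{1-i\nu}d\nu+O(1)=\frac{w(d)}{2\pi}\int\frac{i\,m(\nu)e^{i\nu d}}{\nu}d\nu+O(1).
$$

For $K_a$ the main term is $\frac{w(d)}\pi\int_1^\Lambda\cos(\nu d)\,d\nu/\nu$. This gives the first claim, since $|d|\log(1/|d|)$ is bounded for $|d|\le1$.

For $K_{ab}$ the main term is $-\frac{w(d)}\pi\int_1^\Lambda m(\nu)\sin(\nu d)\,d\nu/\nu$. Replacing $d$ by $\mp\delta/2$ changes the integral by at most $1$. Moreover $w(d)=1-O(1/\log T)$. The second claim follows from

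$$
\int_1^\Lambda|\sin(\nu\delta/2)|\,\frac{d\nu}\nu=\frac2\pi\log(\Lambda\delta)+O(1).\qquad∎\tag{5}
$$

**Proof of Theorem 2.** Since $|\kappa|\le\varepsilon\sigma_+^2$, every statistic that we use below differs from $\kappa$ times its logarithm in Lemma 2 by at most $M+\Delta$. Here $\Delta=O_P(\varepsilon+(\log T)^{-1/2})$, which is $o_P(1)$ in case (i) and $O_P(1)$ in case (ii).

Let $a_0$ be the grid point nearest to $\tau$. Then

$$
|S(K_{a_0})|\ge\frac{|\kappa|}\pi\log\Lambda-M-\Delta .
$$

The right side is at least $(2\lambda-1)M-o_P(1)$ in case (i), and it diverges in case (ii). In both cases it exceeds $M+\eta$ and $M+\Delta$, outside an event of vanishing probability. So a coupling is reported. Also $S(K_{\hat a})$ has the sign of $\kappa$, because values of the opposite sign have modulus at most $M+\Delta$.

Comparing $\hat a$ with $a_0$ gives

$$
\log_+\frac1{|\hat a-\tau|}\ge\log\Lambda-\frac{2\pi(M+\Delta)}{|\kappa|}.
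$$

In both cases the right side exceeds a positive multiple of $\log T$. Hence $a_0$ is retained in step 4. By Lemma 2 it beats every retained point farther from it than

$$
\delta_*=\frac1\Lambda\exp\frac{\pi^2(M+\Delta)}{2|\kappa|}.
$$

The radius of $a_0$, and therefore that of $\hat\tau$, is at most $\delta_*$. If the two points differ, one beats the other, so $|\hat\tau-a_0|\le\delta_*$. Thus $|\hat\tau-\tau|\le2\delta_*$. This is at most $T^{-1+\pi/(4\lambda)+o_P(1)}$ in case (i), and it is $O_P(1/\Lambda)$ in case (ii). ∎

## The limit for any method

Both constants in Theorem 2(i) are exact, for every choice of weights. Call two sequences of systems *indistinguishable* if the total variation distance between the laws of their records tends to zero.

**Theorem 3.** *There are systems with the following properties. All of them have $\varepsilon=O(1/\log T)$, and each coupled one has $P(|\kappa|\ge\lambda\kappa_T)\to1$.*

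*(i) For $0<\lambda<1$, a coupled system that is indistinguishable from an uncoupled one. In the latter, $X$ and $Y$ are independent given the environment.*

*(ii) For $\lambda>1$ and $0<\xi<\pi/(4\lambda)$, two indistinguishable coupled systems whose delays differ by $T^{-1+\xi}$.*

In case (i), every test of level $\alpha$ has power at most $\alpha+o(1)$. In case (ii), every estimator errs by at least $\frac12T^{-1+\xi}$, with probability at least $\frac12-o(1)$, in one of the two systems.

The idea is to hide the transmitted signal in Gaussian noise and declare the sum to be part of the environment. The noise costs power in $A$. The information that the environment then carries about $Y$ costs power in $B$, as in Duncan's relation between information and drift [15]. We choose the noise spectrum to minimize the product of the two costs.

Fix $\sigma\in[\sigma_-,\sigma_+]$. Let $Y$ be a strong solution of $dY=(\omega_2+B^0)dt+\sigma dW_2$ with deterministic initial data. Let $I\subset[0,T]$ be an interval whose length $L$ is of order $T$. Let $\Phi$ be an $\mathbb R^n$-valued process on $I$, determined by $Y$, such that

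$$
|\Phi|\le1,\qquad d\Phi=\beta\,dt+d\Xi,\qquad E\|\beta\|^2=O(T),\qquad\textstyle\sum_id\langle\Xi^i\rangle\le\sigma^2dt,
$$

where $\Xi$ is a continuous martingale. Expand $\Phi=\sum_j\Phi_je_j$, with $e_j=L^{-1/2}e^{i\nu_jt}$ and $\nu_j=2\pi j/L$.

Let $\rho(\nu)$ be either $\frac12$ or $\frac12(1-e^{-i\nu\delta})$, where $\delta=T^{-1+\xi}$ and $0<\xi<1$. Put $G=\sum_j\rho(\nu_j)\Phi_je_j$, and let $G^\circ$ be the part with $|\nu_j|\le T$. By the estimate (5), in the two cases respectively,

$$
\ell:=\frac1\pi\int_1^T|\rho(\nu)|\frac{d\nu}\nu=\frac{\log T}{2\pi}\quad\text{or}\quad\frac{2\xi}{\pi^2}\log T+O(1).
$$

**Lemma 3.** *Suppose that $\limsup\sqrt n\,\varepsilon\sigma^2\ell L/T<M_1'M_2'$. There is a Gaussian process $\Theta$ on $I$, independent of $Y$, such that each of $\zeta_\pm=\Theta\pm\varepsilon G^\circ$ has the following properties.*

*(a) $P(\|\zeta\|^2\le M_1'^2T)\to1$. For fixed $k>0$, the convolution of $\zeta$ with $e^{-kt}1_{t>0}$ has norm $o_P(\sqrt T)$.*

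*(b) When $\zeta$ is added to the filtration of $Y$ at time zero, $dY=(\omega_2+B^0+B^1)dt+\sigma dW_2'$, where $W_2'$ is Brownian and $P(\|B^1\|^2\le M_2'^2T)\to1$.*

*Moreover, $\varepsilon^2E\|G-G^\circ\|^2\to0$.*

*Proof.* The hypothesis forces $\varepsilon=O(1/\log T)$. Set $\mu_j=1$ for $|\nu_j|<1$, $\mu_j=|\rho(\nu_j)|/|\nu_j|$ for $1\le|\nu_j|\le T$, and $\mu_j=0$ otherwise. Then

$$
\textstyle\sum\mu_j=L\ell(1+o(1)),\qquad\sum\mu_j^2=O(T).
$$

Give $\Theta$ independent real components, each with covariance eigenvalue $\gamma\mu_j$ on $e_j$. Here $\gamma=\theta M_1'^2T/(nL\ell)$, and $\theta<1$ is close to $1$.

We have $\|\Theta\|^2=\theta M_1'^2T+o_P(T)$ and $\|\varepsilon G^\circ\|\le\varepsilon\sqrt T$. The convolution of $\Theta$ has mean squared norm at most $C\gamma\sum\mu_j/(1+\nu_j^2)=O(\gamma T)=o(T)$. This proves (a).

Integration by parts gives

$$
i\nu_j\Phi_j=\int\bar e_j\beta\,dt+\int\bar e_j\,d\Xi+O(L^{-1/2}).\tag{6}
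$$

Summing over $|\nu_j|>T$ gives $E\|G-G^\circ\|^2=O(1)$, which proves the last claim.

For (b), we first bound the Cameron–Martin norm of the hidden signal. The modes with $|\nu_j|<1$ contribute $O(\varepsilon^2T/\gamma)=o(T)$, so

$$
\mathcal C:=\frac{\varepsilon^2}\gamma\sum_{\mu_j>0}\frac{|\rho(\nu_j)\Phi_j|^2}{\mu_j}\le o(T)+\frac{\varepsilon^2}\gamma\sum_j\mu_j|\nu_j\Phi_j|^2 .
$$

In the last sum, the drift and boundary terms of (6) have weighted squared norm $O_P(T)$. For the martingale term, Itô's product formula gives

$$
\sum_j\mu_j\Big|\int\bar e_j\,d\Xi\Big|^2\le\sigma^2\sum_j\mu_j+O_P(\sqrt T),
$$

because the off-diagonal iterated integral has variance $O(\sum\mu_j^2)$. Since $\ell\to\infty$, the martingale bound dominates, and

$$
\sigma^2\mathcal C\le\frac{(\sqrt n\,\varepsilon\sigma^2\ell L/T)^2}{\theta M_1'^2}\,T+o_P(T).\tag{7}
$$

Let $p_\Theta$ and $p_\zeta$ be the densities of these finite-dimensional vectors. Given $\zeta$, the law of $Y$ has the positive density $\mathcal L=p_\Theta(\zeta\mp\varepsilon G^\circ)/p_\zeta(\zeta)$ with respect to its original law. By martingale representation and Girsanov's theorem, applied conditionally on $\zeta$ [16], there is a process $h$ such that $W_2'=W_2-\int h\,dt$ is Brownian in the enlarged filtration and

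$$
\log\mathcal L=\int h\,dW_2'+\tfrac12\|h\|^2 .
$$

Thus $B^1=\sigma h$.

Conditionally on $Y$, the variable $\log[p_\Theta(\zeta\mp\varepsilon G^\circ)/p_\Theta(\zeta)]$ is normal with mean $\mathcal C/2$ and variance $\mathcal C$. Also $P(p_\zeta(\zeta)/p_\Theta(\zeta)<e^{-x})\le e^{-x}$. Hence $\log\mathcal L\le\mathcal C/2+o_P(T)$.

For fixed $s>0$, the exponential martingale inequality gives $\int h\,dW_2'\ge-\frac s2\|h\|^2-O_P(1)$. Therefore

$$
(1-s)\|B^1\|^2\le\sigma^2\mathcal C+o_P(T).
$$

With $s$ small and $\theta$ close to $1$, inequality (7) proves (b). ∎

**Proof of Theorem 3.** Take $\sigma_1=\sigma_2=\sigma$ and $\tau=1$. Choose $x_0,y_0$ with $|f(x_0)|=|g(y_0)|=1$, and start the phases there. On $I=[0,\vartheta T]$ we hold them near these values by the drifts

$$
A^0=-\omega_1-k(X-x_0),\qquad B^0=-\omega_2-k(Y-y_0).
$$

Both drifts vanish after $\vartheta T$. The constants $k$ and $\vartheta$ are chosen below.

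Let $\chi$ be smooth, with $0\le\chi\le1$ and $|\chi'|\le1$, supported in $[2R,\vartheta T-2]$ and equal to $1$ on $[2R+3,\vartheta T-5]$. Put

$$
\Phi_t=\chi(t)\sin(Y_{t-\tau}-y_0),\qquad\varepsilon=\frac{\lambda'\kappa_T}{\sigma^2\vartheta},
$$

with $\lambda'$ slightly above $\lambda$.

In case (i) take $\rho=\frac12$, so that $G=\Phi/2$. In case (ii) take the other multiplier, so that $G_t=(\Phi_t-\Phi_{t-\delta})/2$. The quantity $\varepsilon\sigma^2\ell L/T$ tends to $\lambda'M$ and to $(4\lambda'\xi/\pi)M$, respectively. Both limits are below $M$. So Lemma 3 applies with $n=1$ and some $M_j'<M_j$.

Let $W_1$ be independent of $(Y,\Theta)$, and define two systems.

* The first has coupling force $\varepsilon\Phi_t$, environment $\zeta_-$, and $A=A^0+\zeta_-$.
* The second has environment $\zeta_+$ and $A=A^0+\zeta_+$. Its coupling force is zero in case (i). In case (ii) it is $\varepsilon\Phi_{t-\delta}$, which has delay $\tau+\delta$.

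In each system, Lemma 3(b) writes $Y$ in the form (1), with $B=B^0+B^1$. The law of $(Y,\Theta)$ is the same in both. Given $(Y,\Theta)$, the forces on $X$ differ by $2\varepsilon(G-G^\circ)$. By Girsanov's theorem, the relative entropy between the two records is at most $2\varepsilon^2E\|G-G^\circ\|^2/\sigma^2\to0$. Pinsker's inequality makes the systems indistinguishable.

It remains to check strength and power. On $I$, the process $Y-y_0$ is an Ornstein–Uhlenbeck process. So is $X-x_0$, up to a term of norm $o_P(\sqrt T)$, by Lemma 3(a). Their time-averaged squares on $I$ are therefore $\sigma^2/(2k)+o_P(1)$.

Choose $k$ large. By continuity of $f$ and $g$, the average of $f(X_{s+\tau})g(Y_s)\cos(Y_s-y_0)$ over $I$ then has modulus above $\lambda/\lambda'$, by a fixed margin, with probability tending to one. The same holds with $\tau+\delta$ in place of $\tau$. Hence $|\kappa|\ge\lambda\kappa_T$ in each coupled system, with probability tending to one.

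Next, $\|A^0\|\le(|\omega_1|+\sigma\sqrt{k/2}+o_P(1))\sqrt{\vartheta T}$, and likewise for $B^0$. Choose $\vartheta$ so small that these norms fit in the margins $(M_j-M_j')\sqrt T$. The power bounds then hold with probability tending to one. To make them hold surely, switch off $A$ or $B$ when its budget is exhausted. This changes each system only on an event of vanishing probability.

Finally, in the uncoupled system $X$ is a function of $(\zeta_+,W_1)$, and $Y$ is a function of $(\zeta_+,W_2)$. Since $W_1$ is independent of $(\zeta_+,W_2)$, the phases are independent given $\zeta_+$. ∎

## Application to sinusoidally coupled oscillators

The hardest systems above are coupled only during one episode. The logarithmic scale also governs the standard steady coupling $q=\varepsilon\sin(y-x)$. Let $\sigma_1=\sigma_2=\sigma$, keep $A$ and $B$ arbitrary, and put

$$
\Omega=|\omega_1-\omega_2|+M_1+M_2+1,\qquad c_0=\min\{1/4,\ \sigma^4/(4\Omega^2)\}.
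$$

**Corollary.** *Run the test with the weights $(\cos,\cos)$ and with $(\sin,\sin)$, each at level $\alpha/2$. If $\liminf\varepsilon\sigma^2\log T>4\pi M/c_0$, a coupling is reported with probability tending to one. If $\limsup\varepsilon\sigma^2\log T<\sqrt2\,\pi M$, there are drifts for which the coupled system is indistinguishable from an uncoupled one.*

*Proof.* Let $\psi_t=Y_{t-\tau}-X_t$, and let $\bar c$ be the time average of $\cos^2\psi$. The two strengths add up to $\varepsilon\sigma^2(\bar c+o(1))$. In the filtration $\mathcal G$,

$$
d\cos^2\psi=-\sin2\psi\,d\psi+2\sigma^2(1-2\cos^2\psi)\,dt .
$$

The drift of $\psi$ has root mean square at most $\Omega$, and $|\sin2\psi|\le2|\cos\psi|$. Averaging over time gives

$$
\sigma^2(1-2\bar c)\le\Omega\sqrt{\bar c}+o_P(1).
$$

Hence $\bar c\ge c_0-o_P(1)$, and one of the two strengths is at least $\varepsilon\sigma^2(c_0/2-o_P(1))$. Theorem 2 applies: part (i) along subsequences with $\varepsilon\to0$, and part (ii) along those with $\varepsilon$ bounded below.

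For the converse, apply Lemma 3 with $B^0=0$, $I=[\tau,T]$, $n=2$, $\rho=\frac12$ and $\Phi_t=(\sin Y_{t-\tau},\cos Y_{t-\tau})$. With $u(x)=(\cos x,-\sin x)$, the coupling force is $\varepsilon u(X)\cdot\Phi$. Give the coupled system $A=u(X)\cdot\zeta_-$ and the uncoupled system $A=u(X)\cdot\zeta_+$. The forces differ by at most $2\varepsilon|G-G^\circ|$ on $I$, and by at most $\varepsilon$ on $[0,\tau)$. The relative entropy therefore tends to zero. We switch off the drifts at their budgets as before. ∎

## Discussion

**A. What must be known in advance?**

The bounds $M_j$ and $\sigma_+$ enter only the threshold in step 3; the delay estimator does not use them. If they are unknown, one can use the threshold $\sqrt{\log T}$. The proofs above show that the false alarm probability then tends to zero for all fixed finite bounds, and that every fixed nonzero strength is still detected. Since $B$ may contain a reverse coupling, a detection also establishes the direction of influence.

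**B. Why is detection slow while the delay is sharp?**

Each octave of frequency contributes the same amount of evidence, and the hidden drifts can imitate or cancel only a fixed total. A record of length $T$ resolves about $\log_2T$ octaves, which explains the threshold. Theorem 3 shows that any method with a better sensitivity, including a decay plot, must rely on further assumptions about the drifts.

Once the strength is fixed, the drifts can spoil only a bounded number of octaves. The delay error is then within logarithmic factors of the rate $1/T$ known for a fully specified stationary linear model [17].

**C. Scope**

The two intrinsic noises must be independent and white, and the phases must be observed continuously, without measurement noise. A sampled or band-filtered tremor record meets these conditions only up to some frequency, and we have not analyzed that error. Time-shift tests [6,7] need no diffusion model, so they remain applicable to stationary signals outside class (1). For steady sinusoidal coupling we have determined the order of the threshold but not its constant.
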